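\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newcommand\diff{\mathsf{diff}}
\newcommand\agr{\mathsf{agree}}

\begin{document}
\title{No Black-Box Strategy Improvement Algorithm Runs in Quasi-Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Strategy improvement is a standard method for solving parity games. Its correctness, and the sub-exponential bound for the Random-Facet rule, rest on a single property: the valuation of strategies is completely unimodal. We show that no quasi-polynomial bound can rest on this property. On completely unimodal valuations with $n$ binary choices, \emph{every} strategy improvement algorithm that evaluates only the strategies it moves to needs $2^{\Omega(n^{1/4})}$ iterations. The algorithm may be randomised, may have unlimited memory and computing power, and may jump to any better strategy. In particular, the bound holds for all randomised pivot rules of this kind on acyclic unique sink orientations of cubes. We also show that the hard valuations cannot come from parity games: there is a switching rule that sees only the improving switches and solves every parity game in polynomially many iterations, although we do not know how to compute it efficiently.
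\end{abstract}

\section{Introduction}

In a parity game, the players \emph{even} and \emph{odd} build an infinite path in a finite graph with coloured vertices, and the parity of the highest recurring colour decides who wins. These games are the algorithmic core of $\mu$-calculus model checking and of reactive synthesis.

Their complexity has fallen quickly in the last ten years. Calude et al.~\cite{CJKLS} gave a quasi-polynomial algorithm. Progress measures were brought down to quasi-polynomial time by Jurdzi\'nski and Lazi\'c~\cite{JL} and by Fearnley et al.~\cite{FJSSW}, and the recursive algorithm by Parys~\cite{Parys}. Polynomial algorithms of high degree have recently been obtained from a search procedure of OpenAI; see Comin~\cite{Comin}.

The third classical approach is \emph{strategy improvement}~\cite{Ludwig,Puri,VJ}. It evaluates a strategy of player \emph{even}, finds the switches that would improve it, and lets a \emph{switching rule} choose among them. When the player has $n$ binary choices, her strategies form an $n$-dimensional cube, and the valuation has exactly one local optimum in each face~\cite{BV,Zwick}. Such functions are called \emph{completely unimodal}~\cite{HSLW,Hoke}, and the orientations they induce are the acyclic unique sink orientations~\cite{SW}. Generic linear programs over combinatorial cubes have the same property, and there a rule that makes single switches is a pivot rule for the simplex method.

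Complete unimodality alone gives a sub-exponential algorithm. The Random-Facet rule~\cite{Kalai,MSW} needs at most $e^{2\sqrt n}$ iterations in expectation~\cite{Gaertner}, and Hansen and Zwick~\cite{HZ26} have recently reduced the number of evaluations to $e^{\sqrt{(2+o(1))n}}$. It is natural to ask whether a better rule would be polynomial, or at least quasi-polynomial like the other two approaches. Koh and Loho~\cite{KL} reach quasi-polynomial time with a form of strategy iteration, but they do so by labelling the game graph with a universal tree.

Strong lower bounds have been obtained for particular rules. On abstract cubes, they are known for Random-Facet~\cite{Matousek}, Random-Edge~\cite{MS,HZ16}, the rule that makes all switches~\cite{SS05}, and several rules with memory~\cite{Thomas}. There are also bounds on actual games, for individual rules~\cite{Friedmann,FHZ} and for restricted classes of rules~\cite{DLMM}. To our knowledge, the best published bound that does not depend on the rule is $\Omega(n^2/\log n)$. It is due to Schurr and Szab\'o~\cite{SS04}, and holds for deterministic algorithms with arbitrary access to the orientation.

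\paragraph{Our contribution.}
We prove one lower bound for all switching rules. We consider \emph{black-box strategy improvement algorithms}. They learn the value and the improving switches of each strategy they move to, and they never move to a worse strategy. There is no other restriction. We show the following.
\begin{enumerate}
\item There is a distribution of completely unimodal valuations on which every such algorithm, deterministic or randomised, needs $2^{\Omega(n^{1/4})}$ iterations with probability $1-2^{-\Omega(n^{1/4})}$ (Theorem~\ref{thm:main}). Thus Random-Facet is optimal up to the power of $n$ in the exponent.
\item For every class $\mathcal C$ of such valuations, some deterministic rule needs only $O(n^2(1+\log|\mathcal C|))$ iterations (Theorem~\ref{thm:small}). For parity games with $N$ vertices, this is $O(N^4)$ iterations, by a rule that is not shown the game.
\item If one-way functions exist, then the rule in (2) cannot always be made efficient, not even for valuations that are computable in polynomial time (Corollary~\ref{cor:prf}).
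\end{enumerate}

The hard valuations implement a counter. At any time, almost all coordinates want to take the same value, which alternates between $1$ and $0$. A secret random sample of the coordinates watches each sweep, and reverses the direction when the sweep is nearly complete. The algorithm can recognise the sample only after it has triggered the reversal, when it is too late. A sample that has been used must keep its values, but it is released when a later pair of samples takes over. This reuse of coordinates lets the counter run for exponentially many sweeps. The main difficulty is that every face must have a single local optimum. This forces shortcuts to all future states of the counter, and we have to place them where the algorithm does not find them.

Our gluing step extends the product and hypersink constructions of Schurr and Szab\'o~\cite{SS04}. Doubling the running time with a randomly placed hypersink goes back to the analysis of Random-Edge by Matou\v sek and Szab\'o~\cite{MS}. Hiding later stages in random subsets is familiar from lower bounds for parallel search~\cite{KUW}. Result (2) adapts the halving algorithm from learning theory~\cite{Littlestone}.

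The lower bound has two limits. First, it does not cover algorithms that evaluate a strategy and afterwards evaluate a worse one. This excludes backtracking, and rules that compare the values of all neighbours before they move. We therefore do not settle the complexity of finding the optimum with arbitrary access (see~\cite{Zwick}). Second, it concerns abstract valuations. By (2), this is unavoidable for a bound that holds for all rules.

\section{Preliminaries}

Let $V$ be a finite set of coordinates. A \emph{strategy} is a vector $x\in\{0,1\}^V$, and $x\oplus i$ is the result of switching coordinate $i$. A \emph{face} is a set of strategies obtained by fixing some coordinates. The other coordinates are \emph{free}, and their number is the dimension of the face. For $Z\subseteq V$ and $y\in\{0,1\}^Z$, we write
\[
\diff(x,y)=\{i\in Z\mid x_i\ne y_i\}\quad\text{and}\quad \agr(x,y)=|Z|-|\diff(x,y)|.
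\]

A \emph{valuation} is a map $w$ from $\{0,1\}^V$ to a linearly ordered set such that $w(x)\neq w(x\oplus i)$ for all $x$ and $i$. Tuples are ordered lexicographically. The \emph{improving switches} of $x$ are $I_w(x)=\{i\mid w(x\oplus i)>w(x)\}$. A strategy of a face is a \emph{local optimum} of that face if no free coordinate is an improving switch. The valuation is \emph{completely unimodal} if every face has exactly one local optimum. Every face has at least one, namely a strategy of maximal value. The simplest example is $x\mapsto\agr(x,p)$ for $p\in\{0,1\}^V$, which has the improving switches $\diff(x,p)$.

\paragraph{\bf Parity games.}
Suppose that player \emph{even} has $n$ vertices, each with two successors. Every parity game can be brought into this form at polynomial cost. Her memoryless strategies are then the elements of $\{0,1\}^n$. The standard valuations, with ties removed by perturbation, are completely unimodal, and their optimum wins wherever she can win; see~\cite{Ludwig,Puri,BV,Zwick}. We fix one such construction. It is used only in Corollary~\ref{cor:parity}.

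\paragraph{\bf Algorithms.}
A \emph{black-box strategy improvement algorithm} proposes one strategy $x$ in each iteration.
\begin{itemize}
\item If $x$ is the first proposal, or if $w(x)$ is at least the value of the current strategy, then $x$ is \emph{accepted}. It becomes the current strategy, and the algorithm is told $w(x)$ and $I_w(x)$.
\item Otherwise, the algorithm is told only that $x$ is \emph{rejected}.
\end{itemize}
A proposal may depend in any way on the earlier answers and on random choices. The algorithm succeeds when it proposes the optimum.

This includes every rule that chooses a non-empty set $J\subseteq I_w(x)$, on the basis of what it has seen so far, and makes the switches in $J$. Indeed, $x$ is a local minimum of the face through $x$ with free coordinates $J$. A completely unimodal valuation also has exactly one local minimum in each face~\cite{Hoke,SW}, so every other strategy of this face is better than $x$.

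\section{Gluing Valuations}

We build valuations by gluing simpler ones together. A set $C$ of strategies is \emph{closed} for $w$ if $x\in C$ and $i\in I_w(x)$ imply $x\oplus i\in C$.

\begin{lemma}\label{lem:glue}
Let $w_0$ and $w_1$ be completely unimodal, and let $C$ be closed for both. Let $w(x)=(1,w_1(x))$ for $x\in C$, and $w(x)=(0,w_0(x))$ otherwise. Then $w$ is completely unimodal, and $I_w$ coincides with $I_{w_1}$ on $C$ and with $I_{w_0}$ outside $C$.
\end{lemma}

\begin{proof}
A switch that enters $C$ is improving for all three valuations. This gives the claim about $I_w$. If a face is disjoint from $C$, then its local optima for $w$ and $w_0$ are the same.

Suppose that a face meets $C$. Starting in the intersection and making $w_0$-improving switches within the face, we stay in $C$ and reach the local optimum for $w_0$. Hence no strategy outside $C$ is a local optimum of the face for $w_0$, or for $w$. A strategy in $C$ is a local optimum for $w$ only if it is the one for $w_1$.
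\qed\end{proof}

\paragraph{\bf Stars.}
For $p\in\{0,1\}^V$, a set $B$ is a \emph{$p$-star} if setting any coordinate $i$ of a member of $B$ to $p_i$ gives a member of $B$. The empty set is a $p$-star, and so is every union of $p$-stars. A $p$-star $B$ is closed for every valuation with $I_w(x)=\diff(x,p)$ on $B$.

Let $Z\subseteq V$ and $y\in\{0,1\}^Z$. We write $p[y]$ for $p$ overwritten by $y$ on $Z$. We write $B^y$ for the set of strategies obtained from a member of $B$ by setting some coordinates $i\in Z$ (possibly none) to $y_i$.

\begin{lemma}\label{lem:star}
Let $B$ be a $p$-star. Then $B^y$ is both a $p$-star and a $p[y]$-star. The projection of $B$ to $V\setminus Z$ is a star for the projection of $p$.
\end{lemma}

\begin{proof}
Let $x$ be obtained from $z\in B$ by setting the coordinates in $J\subseteq Z$. To set $x_i$ to $p_i$, we set $z_i$ to $p_i$ and remove $i$ from $J$. To set $x_i$ to $y_i$, for $i\in Z$, we add $i$ to $J$. The claim about the projection is immediate.
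\qed\end{proof}

\section{The Data Structure for the Valuations}

\paragraph{\bf Guard trees.}
A \emph{guard tree} over $V$ has one of two forms.
\begin{itemize}
\item \textbf{Leaf.} It consists of a bit $b$. We put $Z=V$, and let $y$ be the constant vector $b$.
\item \textbf{Node.} It consists of a set $Z\subseteq V$, a vector $y\in\{0,1\}^Z$, a $y$-star in $\{0,1\}^Z$ called the \emph{guard}, a left subtree $T_0$ over $V$, and a right subtree $T_1$ over $V\setminus Z$.
\end{itemize}
A strategy \emph{satisfies} the guard if its restriction to $Z$ belongs to the guard. We write $A$ for the set of these strategies.

The intention is that the left subtree governs the valuation until the guard is satisfied. From then on, the coordinates in $Z$ are held at $y$, and the right subtree governs the others. For this to work, $A$ has to be closed for the valuation of the left subtree. We therefore pass to each subtree a star that it must keep closed.

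\paragraph{\bf The valuation of a tree.}
For a guard tree $T$ and a $p$-star $B$, we define a valuation $W=W[T,B,p]$. Let $R=B^y$. If $T$ is a leaf, then
\[
W(x)=\begin{cases}(2,\agr(x,p))&\text{if }x\in R,\\ (0,\agr(x,y))&\text{otherwise.}\end{cases}
\]
If $T$ is a node, let a prime denote projection to $V\setminus Z$, and put
\[
W_0=W[T_0,\,A\cup R,\,p[y]]\qquad\text{and}\qquad W_1=W[T_1,B',p'].
\]
These are defined, because $A\cup R$ is a $p[y]$-star and $B'$ is a $p'$-star by Lemma~\ref{lem:star}. Then
\[
W(x)=\begin{cases}
(2,\agr(x,p))&\text{if }x\in R,\\
(1,W_1(x'),\agr(x,y))&\text{if }x\in A\setminus R,\\
(0,W_0(x))&\text{otherwise.}
\end{cases}
\]
All values lie in a finite linear order that depends only on $|V|$ and on the shape of $T$. They can thus be replaced by integers without giving the algorithm further information.

The evaluation of $W(x)$ walks down the tree. At a node or leaf with $x\in R$, we say that $x$ is \emph{captured}, and the walk stops. At any other node, it turns right if $x$ satisfies the guard, and left if it does not. The captured strategies are the shortcuts mentioned in the introduction.

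\begin{lemma}\label{lem:tree}
The valuation $W=W[T,B,p]$ has the following properties.
\begin{enumerate}
\item It is completely unimodal.
\item $I_W(x)=\diff(x,p)$ holds for all $x\in B$.
\item If $x$ is never captured, then $I_W(x)$ is the union of the sets $\diff(x,y)$, taken over the nodes where its walk turns right and the leaf where it ends.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $T$. For a leaf, $R$ is a $y$-star and a $p$-star by Lemma~\ref{lem:star}. So it is closed for $\agr(\cdot,y)$ and for $\agr(\cdot,p)$. As $B\subseteq R$, all claims follow from Lemma~\ref{lem:glue}.

For a node, consider $U(x)=(W_1(x'),\agr(x,y))$. We have
\[
I_U(x)=I_{W_1}(x')\cup\diff(x,y).
\]
So $x$ is a local optimum of a face exactly if its two parts are local optima of the corresponding faces over $V\setminus Z$ and $Z$. Hence $U$ is completely unimodal.

The set $A$ is closed for $U$, since the guard is a $y$-star. If $x\in R$, then $x'\in B'$, and (2) for $W_1$ gives $I_U(x)=\diff(x,p[y])$. As $R$ is a $p[y]$-star, it is closed for $U$, too. Thus $A\cup R$ is closed for $U$. It is also closed for $W_0$, by (2) for $W_0$.

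We glue $U$ on $A\cup R$ to $W_0$ outside it. The result has the improving switches of $U$ on $R$, so $R$ is closed for it. As $R$ is a $p$-star, we can glue once more, using $\agr(\cdot,p)$ on $R$. The resulting valuation orders the strategies in the same way as $W$. Lemma~\ref{lem:glue} now gives (1) and (2), and with the induction hypothesis it gives (3).
\qed\end{proof}

\section{A Random Counter}

Let $V=\{1,\dots,n\}$, and put
\[
L=\lfloor n^{1/4}/40\rfloor\qquad\text{and}\qquad\lambda=\frac1{60L}.
\]
We assume that $L\ge1$.

\paragraph{\bf The shape of the tree.}
Let $S_0$ be a single leaf. For $h\ge1$, the tree $S_h$ has two \emph{major} nodes of \emph{height} $h$: the root and its right child. Each of them has a copy of $S_{h-1}$ as its left subtree, and the right subtree of the second is a leaf. In $S_L$, we replace every leaf except the rightmost by a \emph{minor} node with two leaves.

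The resulting tree has $M=2^{L+2}-4$ nodes. We number them $1,\dots,M$ in in-order, and we number the leaves $1,\dots,M+1$ from left to right. Then node $s$ is the lowest common ancestor of the leaves $s$ and $s+1$. The odd nodes are minor and the even nodes are major. We write $h(s)$ for the height of a major node $s$, and put $h(s)=h(s+1)$ for a minor node $s$. Leaf $s$ carries the bit $b_s=s\bmod 2$.

An ancestor $v$ of leaf $s$ is \emph{held} if $v<s$, and \emph{pending} if $v\ge s$. So the path to leaf $s$ turns right at its held ancestors, and left at its pending ancestors.

\paragraph{\bf Tests and guards.}
There are $M$ \emph{tests}, numbered $1,\dots,M$. A minor node $v$ \emph{owns} test $v$, and a major node $v$ owns the tests $v-1$ and $v$.

We draw independent \emph{samples} $E_1,\dots,E_M\subseteq V$, each of which contains each coordinate independently with probability $\lambda$. Let $K_t$ be the union of the samples $E_r$ over all tests $r$ owned by held ancestors of leaf $t$. All of these satisfy $r<t$. Put
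\[
F_t=E_t\setminus K_t\qquad\text{and}\qquad\theta_t=16\,(L-h(t))\,\lambda^2n .
\]
A strategy $x$ \emph{passes} test $t$ if at most $\theta_t$ coordinates $i\in F_t$ have $x_i\ne b_t$. Otherwise it \emph{fails} the test.

For a node $v$, the set $Z_v$ is the union of the sets $F_t$ over the tests $t$ that $v$ owns, and $y_v$ equals $b_t$ on $F_t$. The guard of $v$ requires that all of these tests are passed.

This is a guard tree. First, if $v$ is major, then node $v-1$ is a held ancestor of leaf $v$. So $F_{v-1}$ and $F_v$ are disjoint, $y_v$ is well defined, and the guard is a $y_v$-star. Second, let $v$ be in the right subtree of $u$. For each test $t$ of $v$, leaf $t$ lies below $v$, so $u$ is a held ancestor of leaf $t$. Hence $Z_v$ is disjoint from $Z_u$.

We call this tree $T$. Our valuation is $W=W[T,\emptyset,(0,\dots,0)]$. By Lemma~\ref{lem:tree}, it is completely unimodal for every outcome of the samples.

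\begin{example}
At leaf $1$, every switch from $0$ to $1$ is improving. Once test $1$ is passed, $F_1$ is held at $1$ and all other coordinates are drawn to $0$. Once test $2$ is passed, $F_2$ is held at $0$ and the remaining coordinates are drawn to $1$ again. The tests $3$ and $4$ repeat this. For $L\geq 2$, the tests $5$ and $6$ belong to a node of height $2$ and have a lower threshold. When both are passed, only $F_5$ and $F_6$ are held, and $F_1,\dots,F_4$ are released.
\end{example}

\paragraph{\bf Pending ancestors.}
Let $s\le M$. The lowest pending ancestors of leaf $s$ are node $s$ and, if $s$ is odd, node $s+1$. They own test $s$. All other pending ancestors are major, and have pairwise different heights greater than $h(s)$. This is because the major nodes in the left subtree of a major node have smaller height than that node.

For a test $t$, let $D_{s,t}$ be the union of the sets $Z_v$ over the ancestors $v<t$ of leaf $s$. We say that the samples are \emph{small} if each has at most $2\lambda n$ elements.

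\begin{lemma}\label{lem:size}
Suppose that the samples are small, and let $s,t\le M$.
\begin{enumerate}
\item Each of $K_t$ and $D_{s,t}$ has at most $8L\lambda n$ elements.
\item If $t$ is owned by a pending ancestor $u$ of leaf $s$, and $j=h(u)-h(s)\ge1$, then $(K_t\cup D_{s,t})\setminus K_s$ has at most $14j\lambda n$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), a leaf has at most two major ancestors of each height, and the test of its minor parent is owned by one of them. So its ancestors own at most $4L$ tests.

For (2), the held ancestors of leaf $t$ above $u$ are also held ancestors of leaf $s$. Those below $u$ lie on the rightmost path of the left subtree of $u$. This path has at most two major nodes and one minor node. So $K_t\setminus K_s$ is covered by five samples.

The set $D_{s,t}\setminus K_s$ is covered by the samples of the pending ancestors of leaf $s$ below $u$. At most $j$ of these are major, and a minor one contributes no further test. In total we need at most $2j+5\le7j$ samples.
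\qed\end{proof}

\section{Stages}

We say that $x$ is \emph{in stage $s$} if its walk ends at leaf $s$ and it is never captured. By the definition of $W$ and Lemma~\ref{lem:tree}(3), we can then compute $W(x)$ and $I_W(x)$ from $x$, from $s$, and from the sets $Z_v$ and vectors $y_v$ of the held ancestors of leaf $s$. We call this computation the \emph{formula for stage $s$}. It uses only the samples $E_1,\dots,E_{s-1}$.

We say that $x$ \emph{drops out before $s$} if its walk follows the path to leaf $s$ down to a held ancestor, and turns left there. Such a strategy is worse than every strategy in stage $s$: the two values first differ at this ancestor, where they have the entries $0$ and $1$. In particular, strategies in stage $s$ are worse than strategies in stage $s+1$.

Our aim is to show that a strategy chosen without knowledge of $E_s,\dots,E_M$ is in stage $s$, is in stage $s+1$, or drops out before $s$. For $s,t\le M$, we define
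\[
Y_{s,t}(x)=\{i\in V\setminus(K_t\cup D_{s,t})\mid x_i\ne b_t\}\qquad\text{and}\qquad X_{s,t}(x)=E_t\cap Y_{s,t}(x).
\]
So $X_{s,t}(x)$ consists of coordinates of $F_t$ that count against $x$ in test $t$. Since $D_{s,s}\subseteq K_s$, the strategy $x$ fails test $s$ exactly if $|X_{s,s}(x)|>\theta_s$. The first lemma gives a criterion for not being captured.

\begin{lemma}\label{lem:separate}
Let $s\le M$. Suppose that each pending ancestor $u$ of leaf $s$ owns a test $t(u)$ with $|X_{s,t(u)}(x)|>\theta_{t(u)}$. Then $x$ satisfies the guard of no pending ancestor, and is not captured at any node on the path to leaf $s$. If moreover $b_{t(u)}=b_s$ for all $u$, then $x$ is not captured at leaf $s$ either.
\end{lemma}

\begin{proof}
The first claim holds because $x$ fails test $t(u)$.

Let $\nu$ be a node or the leaf on this path. We unfold the definition of the set $R$ at $\nu$, using that the star at the root is empty and that our operations distribute over unions. We find that $R$ is a union with one term for each pending ancestor $u$ strictly above $\nu$. This term is obtained from the set $A_u$ of strategies that satisfy the guard of $u$, as follows. At each node $v$ strictly between $u$ and $\nu$, we apply $B\mapsto B^{y_v}$ if the path turns left, and project $Z_v$ away if it turns right. Finally, we apply $B\mapsto B^{y_\nu}$.

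Fix $u$, and let $t=t(u)$ and $X=X_{s,t}(x)$. Call a set \emph{separated} if none of its members agrees with $x$ on all of $X$. The set $A_u$ is separated, since $|X|>\theta_t$. Projecting away coordinates outside $X$ keeps a set separated. So does $B\mapsto B^y$, provided that $x_i\ne y_i$ for all $i\in X$ on which $y$ is defined: to obtain a strategy that agrees with $x$ on $X$, we cannot have set any coordinate of $X$.

Every node $v$ below $u$ on the path has $v<u$. By the definition of $D_{s,t}$, the set $Z_v$ is therefore disjoint from $X$, unless $v=t=u-1$. In this exceptional case, $v$ is the minor parent of leaf $s$, and $y_v$ is constantly $b_t$, which differs from $x$ on $X$. Hence the term of $u$ is separated whenever $\nu$ is a node.

Now let $\nu$ be the leaf, and let $b_t=b_s$. In the exceptional case, $t$ is odd. So $s$ is odd, the path turns left at $v$, and $Z_v$ is not projected away. The vector of the leaf is constantly $b_s$, which also differs from $x$ on $X$. So the term is again separated.
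\qed\end{proof}

We call $x$ \emph{$s$-typical} if
\[
\big|\,|X_{s,t}(x)|-\lambda|Y_{s,t}(x)|\,\big|\le\lambda^2n\qquad\text{for all $t$ with } s\le t\le M .
\]
In the next two lemmas, we assume that the samples are small. The first says that failing the current test keeps a typical strategy away from all shortcuts.

\begin{lemma}\label{lem:stay}
Let $x$ be $s$-typical, and suppose that it fails test $s$. If $x$ satisfies the guards of all held ancestors of leaf $s$, then it is in stage $s$. Otherwise it drops out before $s$.
\end{lemma}

\begin{proof}
It suffices to check the stronger hypothesis of Lemma~\ref{lem:separate}. For the pending ancestors that own test $s$, we take $t(u)=s$.

Any other pending ancestor $u$ is major and has $j=h(u)-h(s)\ge1$. It owns one odd and one even test. Let $t$ be the one with $b_t=b_s$. As $x$ fails test $s$ and is $s$-typical, we have $\lambda|Y_{s,s}(x)|>\theta_s-\lambda^2n$. Lemma~\ref{lem:size}(2) gives $|Y_{s,t}(x)|\ge|Y_{s,s}(x)|-14j\lambda n$. Using typicality again, we get
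\[
|X_{s,t}(x)|>\theta_s-2\lambda^2n-14j\lambda^2n\ge\theta_s-16j\lambda^2n=\theta_t ,
\]
as required.
\qed\end{proof}

The second says that passing the current test gains at most one stage.

\begin{lemma}\label{lem:advance}
Let $s<M$. Let $x$ be $s$-typical and $(s+1)$-typical, and suppose that it passes test $s$. Then $x$ fails test $s+1$. If $x$ satisfies the guards of all held ancestors of leaf $s+1$, then it is in stage $s+1$. Otherwise it drops out before $s$.
\end{lemma}

\begin{proof}
We have $\lambda|Y_{s,s}(x)|\le\theta_s+\lambda^2n\le16L\lambda^2n$. By Lemma~\ref{lem:size}(1), at most $24L\lambda n$ coordinates of $x$ differ from $b_s$. Let $t>s$ be a test with $b_t\ne b_s$, and let $r\in\{s,s+1\}$. Since $n=60L\lambda n$, the same lemma gives $|Y_{r,t}(x)|\ge(60-24-16)L\lambda n$. Thus
\begin{equation}\label{eq:far}
|X_{r,t}(x)|\ge(20L-1)\lambda^2n>\theta_t .
\end{equation}
In particular, $x$ fails test $s+1$, and Lemma~\ref{lem:stay} applies with $s+1$ in place of $s$.

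It remains to treat the case that the walk of $x$ follows the path to leaf $s+1$ and turns left at a held ancestor $v$. The lowest held ancestor of leaf $s+1$ is node $s$. If $v\ne s$, then $v$ is also a held ancestor of leaf $s$, and $x$ drops out before $s$.

If $v=s$, then $x$ violates the guard of node $s$ although it passes test $s$. So $s$ is major, and $x$ fails test $s-1$. All pending ancestors $u$ of leaf $s$ are now major, and we apply Lemma~\ref{lem:separate} with $t(u)=u-1$. For $u>s$, its hypothesis is~\eqref{eq:far}. For $u=s$, it holds because $x$ fails test $s-1$ and $D_{s,s-1}\subseteq K_{s-1}$. So $x$ is not captured at a node on the path to leaf $s$, and does not leave this path at a pending ancestor. It violates the guard of the held ancestor $s-1$, and therefore drops out before $s$.
\qed\end{proof}

\section{Lower Bound}

We can now show that an algorithm has to visit the stages one by one.

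\begin{theorem}\label{thm:main}
Let $L=\lfloor n^{1/4}/40\rfloor\ge1$. There is a distribution of completely unimodal valuations on $\{0,1\}^n$ on which every randomised black-box strategy improvement algorithm succeeds within $2^L$ iterations with probability at most $2^{5-2L}$.
\end{theorem}

\begin{proof}
We use the random valuation $W$. By fixing its random choices, we may assume that the algorithm is deterministic. We consider only the first $2^L$ iterations of each run.

We first define an \emph{ideal run}. It keeps a counter $s$, initially $1$, and answers a proposal $x$ by the first of the following rules that applies.
\begin{enumerate}
\item If $x$ satisfies the guards of all held ancestors of leaf $s+1$, then accept $x$, answer by the formula for stage $s+1$, and increment the counter.
\item If $x$ satisfies the guards of all held ancestors of leaf $s$, then compute its value and improving switches by the formula for stage $s$. Accept or reject it according to this value.
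\item Reject $x$.
\end{enumerate}
When a proposal is made, the counter is at most $2^L<M$.

For $s\le M$, the \emph{run truncated at $s$} is defined in the same way, except that rule~1 is disabled once the counter is $s$. (We let the algorithm behave in some fixed way on sequences of answers that no valuation produces.) This run depends only on $E_1,\dots,E_{s-1}$. Call the samples \emph{good} if they are small and, for every $s\le M$, all proposals of the run truncated at $s$ are $s$-typical.

We bound the probability that the samples are not good. Fix $s\le t$ and an iteration of the run truncated at $s$, and condition on $E_1,\dots,E_{t-1}$. This determines the proposal $x$ and the set $Y_{s,t}(x)$. So $|X_{s,t}(x)|$ is binomially distributed, with mean $\lambda|Y_{s,t}(x)|\le\lambda n$. By Bernstein's inequality, it deviates from its mean by more than $\lambda^2n$ with probability at most
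\[
2\exp\Big(-\frac{\lambda^4n^2}{2(\lambda n+\lambda^2n/3)}\Big)\le2e^{-\lambda^3n/3}\le2e^{-3.9L},
\]
where the last step uses $n\ge(40L)^4$. The same bound holds for the event $|E_t|>2\lambda n$. There are at most $2^LM(M+1)/2+M\le2^{3L+4}$ events in total. As $8e^{-3.9}<1/4$, the samples are good except with probability at most $2^{5-2L}$.

Suppose that they are good. We show by induction that the run on $W$ equals the ideal run. We also show that, after each iteration, the current strategy is in stage $s$ and fails test $s$, where $s$ is the value of the counter.

Let $x$ be proposed while the counter is $s$. Up to this proposal, the ideal run agrees with the runs truncated at $s$ and at $s+1$. So $x$ is $s$-typical and $(s+1)$-typical. We distinguish two cases.
\begin{itemize}
\item Suppose that $x$ fails test $s$. Then rule~1 does not apply, because node $s$ is a held ancestor of leaf $s+1$. By Lemma~\ref{lem:stay}, either rule~2 applies and $x$ is in stage $s$, or rule~3 applies and $x$ drops out before $s$.
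\item Suppose that $x$ passes test $s$. If rule~1 applies, then $x$ is in stage $s+1$ and fails test $s+1$ by Lemma~\ref{lem:advance}. It is thus better than the current strategy. Otherwise $x$ drops out before $s$ by the same lemma. It then violates the guard of a held ancestor of leaf $s$, and rule~3 applies.
\end{itemize}
A strategy that drops out before $s$ is worse than the current one. The first proposal cannot drop out, as leaf $1$ has no held ancestors. So in each case the ideal answer is the true answer, which completes the induction.

A strategy that is in stage $s$ and fails test $s$ has a coordinate $i\in F_s$ with $x_i\ne b_s$. This is an improving switch by Lemma~\ref{lem:tree}(3). So no accepted proposal is optimal, and neither is a rejected one.
\qed\end{proof}

Averaging over the distribution gives a worst-case bound.

\begin{corollary}
For every randomised black-box strategy improvement algorithm, there is a completely unimodal valuation on $\{0,1\}^n$ on which its expected number of iterations is $2^{\Omega(n^{1/4})}$.
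\end{corollary}

\section{Small Classes of Valuations}

Our valuation is described by exponentially many samples, while a parity game has a short description. In this section, we show that the long description is necessary.

Let $\mathcal V$ be a finite non-empty set of completely unimodal valuations on $\{0,1\}^n$. A strategy $x$ is \emph{predictable} if more than half of the members of $\mathcal V$ give it the same set $I^*(x)$ of improving switches. It is a \emph{predicted optimum} of a face if it is predictable, lies in the face, and $I^*(x)$ contains no free coordinate of the face. A \emph{predicted path} is a path in the cube, each of whose steps leads from a predictable strategy $x$ to $x\oplus i$ for some $i\in I^*(x)$.

The predictions need not come from a single valuation. But two majorities intersect, so any two predictions are correct for some member of $\mathcal V$. This suffices to find short paths.

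\begin{lemma}\label{lem:path}
Let $x$ be a strategy in a face $\Phi$ of dimension $d$.
\begin{enumerate}
\item If $z$ is a predicted optimum of $\Phi$, then a predicted path of length at most $d$ leads from $x$ to $z$ or to an unpredictable strategy.
\item If $\Phi$ has no predicted optimum, then a predicted path of length at most $d(d+1)/2$ leads from $x$ to an unpredictable strategy.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $x\ne z$ be predictable, and take a member of $\mathcal V$ for which the predictions at $x$ and $z$ are correct. For this member, $z$ is the only local optimum of the smallest face that contains $x$ and $z$. So $I^*(x)$ contains a coordinate of $\diff(x,z)$. We switch it and repeat.

For (2), we use induction on $d$. If $d=0$, then $x$ itself is unpredictable. Otherwise we split $\Phi$ along a free coordinate into faces $\Phi_0\ni x$ and $\Phi_1$. If $\Phi_0$ has no predicted optimum, we apply the induction hypothesis to it.

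So let $z_0$ be a predicted optimum of $\Phi_0$. By (1), within $d-1$ steps we reach an unpredictable strategy, and are done, or we reach $z_0$. As $z_0$ is not a predicted optimum of $\Phi$, one more step takes us to $\Phi_1$. Suppose that $\Phi_1$ had a predicted optimum $z_1$. For a member of $\mathcal V$ that is predicted correctly at $z_0$ and $z_1$, the optimum of $\Phi$ is one of these two strategies. It would be a predicted optimum of $\Phi$, which is excluded. So the induction hypothesis applies to $\Phi_1$, and the total length is at most $d+(d-1)d/2$.
\qed\end{proof}

\begin{theorem}\label{thm:small}
Let $\mathcal C$ be a finite non-empty class of completely unimodal valuations on $\{0,1\}^n$. There is a deterministic rule that succeeds on every member of $\mathcal C$ within $1+\frac12n(n+1)(1+\log_2|\mathcal C|)$ iterations. It makes one improving switch at a time, and sees only the improving switches of the strategies it visits.
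\end{theorem}

\begin{proof}
The rule evaluates an arbitrary strategy, and then works in phases. At the start of a phase, let $\mathcal V$ be the set of members of $\mathcal C$ that agree with all sets of improving switches seen so far. By Lemma~\ref{lem:path}, a predicted path of length at most $n(n+1)/2$ leads from the current strategy to a predicted optimum of the cube or to an unpredictable strategy.

The rule follows this path as long as the predictions are correct, so all of its switches are improving. The phase ends at the optimum, at a wrong prediction, or at an unpredictable strategy. In the last two cases, at most half of $\mathcal V$ agrees with the answer. The true valuation always agrees, so this happens at most $\log_2|\mathcal C|$ times.
\qed\end{proof}

We may assume that the colours of a parity game with $N$ vertices are at most $2N$. There are then $2^{O(N^2)}$ such games, which gives the following.

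\begin{corollary}\label{cor:parity}
There is a deterministic switching rule that solves all parity games with $N$ vertices and binary choices for player \emph{even} in $O(N^4)$ iterations. It is given only $N$ and the improving switches of the strategies it visits.
\end{corollary}

This rule takes majorities over all games of a given size, and we make no claim about its running time. For general classes, there is good evidence that this cost cannot be avoided. We use the following result~\cite{GGM,HILL}. If one-way functions exist, then there are functions $f_k\colon\{0,1\}^n\to\{0,1\}^n$, for $k\in\{0,1\}^n$, that are computable in polynomial time from $k$ and are pseudorandom. That is, no polynomial-time oracle algorithm distinguishes $f_k$, for random $k$, from a random function with non-negligible advantage.

\begin{corollary}\label{cor:prf}
If one-way functions exist, then there are completely unimodal valuations $W_k$ on $\{0,1\}^n$, for $k\in\{0,1\}^n$, that are computable in polynomial time from $k$ and have the following property. For random $k$, every randomised polynomial-time black-box strategy improvement algorithm succeeds on $W_k$ with negligible probability.
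\end{corollary}

\begin{proof}
We may assume that $n$ is large. We construct $W_k$ like $W$, but put $i$ into $E_t$ if $f_k(t,i)$, read as a number, is less than $\lambda2^n$.

This valuation can be evaluated in polynomial time with oracle access to $f_k$. A walk visits $O(L)$ nodes, and the data of each depends on $O(L)$ samples. To decide whether $x$ is captured, we use the description of $R$ from the proof of Lemma~\ref{lem:separate}. The operations there act on each coordinate separately. So $x$ lies in the term of $u$ exactly if it passes the tests of $u$ when we ignore the coordinates that are projected away, and those that one of the operations can set to their value in $x$.

A distinguisher can therefore run the algorithm and check whether it reaches a strategy without improving switches. With a random function in place of $f_k$, the samples are within statistical distance $Mn2^{-n}$ of those in Theorem~\ref{thm:main}, so the probability of success is negligible. By pseudorandomness, it is also negligible for $f_k$.
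\qed\end{proof}

\end{document}
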